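\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ind}[1]{\mathbf{1}_{\{#1\}}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Short proofs on the winners of a Bradley--Terry tournament in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a round-robin Bradley--Terry tournament with i.i.d.\ strengths, Chetrite, Diel and Lerasle proved three theorems: a criterion for the strongest player to win, the growth exponent of the number of potential winners, and a sharp threshold for the victory of an additional player. We give short elementary proofs of all three. The first comes from one explicit exponential moment, and needs only a finite mean in place of a finite variance. The other two come from exchanging the results of two players, which bounds the probability of winning without locating the highest score.
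\end{abstract}

\noindent{\small{\bf Keywords and phrases:} Bradley--Terry model, random environment, round-robin tournament, switching, change of measure.}

\section{Introduction and Results}

In a round-robin tournament, every two of the players $1,\dots,N$ play one match. Write $X_{i,j}=1$ and $X_{j,i}=0$ if $i$ beats $j$. The score of $i$ is $S_i=\sum_{j\ne i}X_{i,j}$, and $i$ \emph{wins} if no score exceeds $S_i$. There may be several winners.

The environment is an i.i.d.\ sequence $U,U_1,U_2,\dots$ of positive random variables. The strengths $V_1\le\dots\le V_N$ of the players are $U_1,\dots,U_N$ sorted in increasing order. Under the quenched law $\P_V$, that is, conditionally on the strengths, the matches are independent and
\[
\P_V(X_{i,j}=1)=\frac{V_i}{V_i+V_j}.
\]

This rule goes back to Zermelo \cite{Zer} and to Bradley and Terry \cite{BT}. The number of players with a real chance of finishing first was studied, by scaling arguments in another model, by Ben-Naim and Hengartner \cite{BNH}. The works closest to the present note are the following.

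\begin{itemize}
\item Chetrite, Diel and Lerasle \cite{CDL} proved Theorems~\ref{thm:best}--\ref{thm:cutoff} below, the first one under the stronger condition $\E[U^2]<\infty$. Theirs are the only proofs we know of. They concentrate the maximal score by splitting the tournament into rounds and applying the bounded difference inequality. They bound its mean from above by Pisier's method, and from below by a negative dependence inequality and the G\"artner--Ellis theorem. None of these steps is needed here. We keep two of their ideas about the environment: convexity separates $V_N$ from $V_{N-1}$, and in the bounded case one should count the strengths within about $N^{-1/2}$ of the top.

\item Huber \cite{Hub} studied equal players facing one stronger player, and introduced the negative dependence inequality for scores. Extensions of it, and asymptotics of the maximal score, are given in \cite{MM,MR,Mal}. That approach combines negative dependence with moderate deviation estimates.

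\item The probability of an outcome depends only on its scores, so it is easy to see how it changes when two players are relabelled. This classical fact underlies the optimality of ranking by scores \cite{BH,Hub2}. Our Lemma~\ref{lem:exchange} uses a variant, in the spirit of switching arguments for random graphs: two players exchange all their results \emph{except} that of their own match. The exception is what takes care of ties.
\end{itemize}
We also borrow two standard devices from hypothesis testing: Chernoff's bound \cite{Che} at the Bhattacharyya exponent $1/2$ in Lemma~\ref{lem:upset}, and the change of measure from the proof of Stein's lemma \cite[Section~3.4]{DZ} in Section~\ref{sec:cutoff}.

\medskip

We write $\P$ for the annealed law, $Q(x)=\P(U\ge x)$, and $\supp Q$ for the support of the distribution. The first result says when the strongest player finishes first.

\begin{theorem}\label{thm:best}
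Suppose that $\E[U]<\infty$ and that $Q^{1/2-\beta}$ is convex on $[x_0,\infty)$, for some $\beta\in(0,1/2)$ and some $x_0>0$ interior to $\supp Q$. Then
\[
\P\Big(S_N>\max_{1\le i\le N-1}S_i\Big)\xrightarrow[N\to\infty]{}1.
\]
\end{theorem}

\begin{remark}
It is suggested in \cite{CDL} that the second moment condition can be relaxed. The exponent $1$ is the best possible. Indeed, $Q(x)=x^{-r}$ on $[1,\infty)$, with $0<r<1$, satisfies the convexity condition and has all moments of order less than $r$. Player $N-1$ is unbeaten with quenched probability at least $\exp(-\sum_kV_k/V_{N-1})$. The sequences $N^{-1/r}\sum_kV_k$ and $N^{1/r}/V_{N-1}$ are tight, by the classical limit theorems for Pareto sums and extremes. So the annealed probability that $N-1$ is unbeaten stays away from $0$.
\end{remark}

The next two theorems deal with bounded strengths, many of which are close to the top.

\begin{assumption}
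We have $\max\supp Q=1$ and, for some $\alpha\in[0,2)$,
\begin{equation}\label{A}\tag{\textbf{A}}
\log Q(1-u)=\alpha\log u+o(\log u)\qquad\text{as }u\downarrow0.
\end{equation}
\end{assumption}

Let $G_r=\{i\in\{1,\dots,N\}: i>\lceil N-r\rceil\}$ consist of the $\lfloor r\rfloor$ strongest players (all of them if $r\ge N$). Put $Z_N=\max_{1\le i\le N}S_i$, and $\max\emptyset=-\infty$.

\begin{theorem}\label{thm:number}
Under \eqref{A}, $\P$-almost surely,
\begin{align*}
\P_V\Big(\max_{i\in G_{N^\gamma}}S_i<Z_N\Big)&\to1\qquad\text{if }\gamma<1-\alpha/2,\\
\P_V\Big(\max_{i\notin G_{N^\gamma}}S_i<Z_N\Big)&\to1\qquad\text{if }\gamma>1-\alpha/2.
\end{align*}
\end{theorem}

\begin{remark}
The proof shows that no player wins with quenched probability more than $N^{-(1-\alpha/2)+o(1)}$. The first limit therefore holds for any set of at most $N^\gamma$ players chosen before the matches.
\end{remark}

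Finally, add a player $N+1$ of deterministic strength $v_{N+1}>0$, with score $S_{N+1}=\sum_{j\le N}X_{N+1,j}$. The variables $S_1,\dots,S_N$ and $Z_N$ still count only the matches among the first $N$ players.

\begin{theorem}\label{thm:cutoff}
Under \eqref{A}, set
\[
\vartheta_U=\E\Big[\frac{U}{(1+U)^2}\Big],\qquad
\epsilon_N=\sqrt{\frac{2-\alpha}{\vartheta_U}\,\frac{\log N}{N}}.
\]
Then, $\P$-almost surely,
\begin{align*}
\P_V(S_{N+1}>1+Z_N)&\to1\qquad\text{if }\liminf_{N\to\infty}\,(v_{N+1}-1)/\epsilon_N>1,\\
\P_V(S_{N+1}<Z_N)&\to1\qquad\text{if }\limsup_{N\to\infty}\,(v_{N+1}-1)/\epsilon_N<1.
\end{align*}
Thus, with quenched probability tending to $1$, the additional player wins in the first case and does not win in the second.
\end{theorem}

\begin{remark}
The proof explains the constant. At strength $1+\epsilon_N$, the relative entropy of the additional player's results, with respect to those of a player of strength $1$, is asymptotic to $\log N^{1-\alpha/2}$. This is the logarithm of the number of potential winners.
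\end{remark}

Theorem~\ref{thm:best} is proved in Section~\ref{sec:best}, and Theorems~\ref{thm:number} and~\ref{thm:cutoff} in Section~\ref{sec:many}. The two sections are independent. Apart from the law of large numbers, the Borel--Cantelli lemma and the inequalities of Markov and Chebyshev, they use only the three textbook facts stated in the appendix.

\section{Proof of Theorem~\ref{thm:best}}\label{sec:best}

We compare player $N$ with each opponent separately and take a union bound. The result depends on the environment only through
\[
\delta=1-\sqrt{\frac{V_{N-1}}{V_N}}\qquad\text{and}\qquad M=\frac{V_1+\dots+V_{N-2}}{V_{N-1}},
\]
where $N\ge3$. We then check that $\delta$ is much larger than $M^{-1/2}$.

\subsection{The probability of an upset}

\begin{lemma}\label{lem:upset}
Whenever $\delta>0$,
\[
\P_V\Big(\max_{j<N}S_j\ge S_N\Big)\le 9\,\delta^{-2}e^{-\delta^2M/8}.
\]
\end{lemma}

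\begin{proof}
Fix $j<N$ and put $a=V_j$, $b=V_N$ and $t=\sqrt{b/a}\ge1$. By Markov's inequality and the independence of the matches,
\[
\P_V(S_j\ge S_N)\le\E_V\big[t^{S_j-S_N}\big]
=\frac{2\sqrt{ab}}{a+b}\prod_{k\ne j,N}\frac{(\sqrt{ab}+V_k)^2}{(a+V_k)(b+V_k)}.
\]
The first factor, which comes from the match between $j$ and $N$, is at most $1$. Since $b+V_k\le2b$ and $1-\sqrt{a/b}\ge\delta$, the factor of index $k$ is
\[
1-\frac{(\sqrt b-\sqrt a)^2}{b+V_k}\,\frac{V_k}{a+V_k}\le\exp\Big(-\frac{\delta^2}2\,\frac{V_k}{a+V_k}\Big).
\]
The sum $\sum_{k\ne j,N}V_k/(a+V_k)$ is at least $M/2$, because its denominators are at most $2V_{N-1}$. It is also at least $(N-1-j)/2$, because each term with $k>j$ is at least $1/2$. Averaging the two bounds gives
\[
\P_V(S_j\ge S_N)\le e^{-\delta^2(M+N-1-j)/8}.
\]
Now sum over $j$, using $\sum_{\ell\ge0}e^{-\delta^2\ell/8}\le1+8/\delta^2\le9/\delta^2$.
\end{proof}

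\subsection{The gap between the two largest strengths}

Put $p=1/2-\beta$ and fix $q\in(p,1/2)$.

\begin{lemma}\label{lem:gap}
Under the hypotheses of Theorem~\ref{thm:best}, $M\to\infty$ almost surely and $\P(\delta\ge M^{-q})\to1$.
\end{lemma}

\begin{proof}
By the strong law, $N^{-1}\sum_{k\le N}U_k\to\E[U]$, and hence $V_N/N\to0$. Thus $MV_{N-1}/N\to\E[U]$ and $M\to\infty$, almost surely.

Choose $x_1>x_0$ with $Q(x_1)>0$, and put $\theta=x_0/x_1$ and $g=Q^p$. Convexity and the bound $Q(x)\le\E[U]/x$ show that the right derivative of $g$ satisfies
\[
-g'(x)\le\frac{g(\theta x)-g(x)}{(1-\theta)x}\le Cp\,x^{-1-p}\qquad(x\ge x_1)
\]
for some constant $C$. Integrating, and using $p<1/2$, we get for $x_1\le a\le b$
\[
g(a)-g(b)\le Ca^{-p}\big(1-(a/b)^p\big)\le Ca^{-p}\big(1-\sqrt{a/b}\,\big).
\]
With probability tending to $1$ we have $V_{N-1}\ge x_1$. We may then take $a=V_{N-1}$ and $b=V_N$, which gives
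\begin{equation}\label{eq:gap}
C\,\delta M^q\ge\Big[\big(NQ(V_{N-1})\big)^p-\big(NQ(V_N)\big)^p\Big]\,\Big(\frac{MV_{N-1}}N\Big)^p\,M^{q-p}.
\end{equation}
By convexity, $Q$ is continuous on $[x_1,\infty)$, so $\P(Q(U)\le s)=s$ for $0<s<Q(x_1)$. Since $Q(V_N)$ and $Q(V_{N-1})$ are the two smallest of the $Q(U_k)$, fact (F3) shows that the square bracket converges in law to an almost surely positive variable. The second factor tends to $\E[U]^p$ and the third to infinity. So \eqref{eq:gap} implies that $\delta M^q\to\infty$ in probability.
\end{proof}

On the event $\{\delta\ge M^{-q}\}$, the bound of Lemma~\ref{lem:upset} is at most $9M^{2q}\exp(-M^{1-2q}/8)$. Hence $\P_V(\max_{j<N}S_j\ge S_N)\to0$ in probability, and Theorem~\ref{thm:best} follows by bounded convergence.\qed

\section{Proof of Theorem~\ref{thm:number} and Theorem~\ref{thm:cutoff}}\label{sec:many}

Both proofs rest on one bound: if $m$ players have nearly maximal strength, then nobody wins with probability more than $O(1/m)$. A union bound then gives the first half of Theorem~\ref{thm:number}, and a change of measure gives the second half of Theorem~\ref{thm:cutoff}. The remaining halves are first moment estimates.

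\subsection{Exchanging two players}

In this subsection there are $n\ge2$ players with fixed strengths $w_1,\dots,w_n\in(0,1]$, in any order. We denote the law of the tournament by $P$, the expectation by $E$ and the scores by $T_1,\dots,T_n$. An outcome $\omega$ has probability
\begin{equation}\label{eq:product}
P(\omega)=\frac{\prod_kw_k^{T_k(\omega)}}{\prod_{k<\ell}(w_k+w_\ell)}.
\end{equation}
Define the \emph{lead} of player $i$ by
\[
D_i=T_i-\max_{k\ne i}\,(T_k-X_{k,i}).
\]
It compares $T_i$ with the highest score in the tournament from which $i$ has been deleted. Every winner has $D_i\ge0$. On the other hand, \emph{at most one player has lead at least $1$}: adding the inequalities $T_j\ge T_k-X_{k,j}+1$ and $T_k\ge T_j-X_{j,k}+1$ would give $X_{j,k}+X_{k,j}\ge2$.

\begin{lemma}\label{lem:exchange}
For every player $i$,
\[
E\bigg[\Ind{D_i\ge0}\sum_{j\ne i}X_{j,i}\Big(\frac{w_j}{w_i}\Big)^{T_i-T_j+1}\bigg]\le1.
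\]
\end{lemma}

\begin{proof}
Fix $j\ne i$. Given $\omega$, form $\omega'$ by exchanging the results of $i$ and $j$ against each third player. All other results are kept, including that of the match between $i$ and $j$. The map $\omega\mapsto\omega'$ is a bijection.

Suppose that $j$ beats $i$ in $\omega$. Then in $\omega'$ player $j$ scores $T_i(\omega)+1$, player $i$ scores $T_j(\omega)-1$, and the other scores are unchanged. By \eqref{eq:product},
\[
P(\omega')=P(\omega)\,(w_j/w_i)^{T_i(\omega)-T_j(\omega)+1}.
\]
Moreover, deleting $j$ from $\omega'$ and deleting $i$ from $\omega$ leave the same tournament, up to the name of one player. Hence $D_j(\omega')=D_i(\omega)+1$. Summing over the outcomes with $X_{j,i}=1$ and $D_i\ge0$, we see that the term of index $j$ contributes at most $P(D_j\ge1)$ to the expectation. The events $\{D_j\ge1\}$ are disjoint.
\end{proof}

To use this inequality, crude control of the scores is enough. We have $E[T_i]=\mu(w_i)-1/2$, where $\mu(x)=\sum_{k=1}^nx/(x+w_k)$, and
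\begin{equation}\label{eq:mu}
\mu(b)-\mu(a)=(b-a)\sum_{k=1}^n\frac{w_k}{(a+w_k)(b+w_k)}.
\end{equation}
Put $h_n=(n\log n)^{-1/2}$. By Hoeffding's inequality (F1) and a union bound,
\begin{equation}\label{eq:H}
P(H)\ge1-\frac2n,\qquad\text{where }H=\big\{|T_k-E[T_k]|\le1/h_n\text{ for all }k\big\}.
\end{equation}

\begin{lemma}\label{lem:flat}
If at least $m\ge1$ players have strength at least $1-h_n$, then $P(D_i\ge0)\le C_0/m$ for every $i$, where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
We may assume $m\ge4$, so that $n\ge4$ and $h=h_n\le1/2$. Let $J$ be a set of $m-1$ such players, not containing $i$, and let $Y=\sum_{j\in J}X_{j,i}$. Each $j\in J$ beats $i$ with probability at least $1/3$. So $Y$ has mean at least $m/4$ and variance at most $m/4$, and Chebyshev's inequality gives $P(Y<m/8)\le16/m$.

For $j\in J$, \eqref{eq:mu} gives $E[T_i-T_j]\le\mu(1)-\mu(1-h)\le nh$. Hence, on $H\cap\{D_i\ge0\}$,
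\[
0\le T_i-T_j+1\le nh+\frac2h+1\le\frac4h,
\]
and so $(w_j/w_i)^{T_i-T_j+1}\ge(1-h)^{4/h}\ge2^{-8}$. Lemma~\ref{lem:exchange} now yields
\[
2^{-8}\,\frac m8\;P\big(\{D_i\ge0\}\cap H\cap\{Y\ge m/8\}\big)\le1.
\]
With \eqref{eq:H} and $m\le n$, we get $P(D_i\ge0)\le(2^{11}+2+16)/m$.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:number}}

Put $\kappa=1-\alpha/2>0$ and $K_N(u)=\#\{i\le N:V_i\ge1-u\}$. For a deterministic sequence $u_N=N^{-1/2+o(1)}$, the variable $K_N(u_N)$ is binomial, with mean $N^{\kappa+o(1)}$ by \eqref{A}. By (F2) and the Borel--Cantelli lemma, almost surely
\begin{equation}\label{eq:count}
K_N(u_N)=N^{\kappa+o(1)}.
\end{equation}
For the rest of Section~\ref{sec:many}, fix an environment with values in $(0,1]$ in which \eqref{eq:count} holds for the three sequences $h_N$, $h_{N+1}$ and $r_N=N^{-1/2}\log N$, and in which the averages of the $U_k$ and of the $U_k/(1+U_k)^2$ converge to $\E[U]$ and $\vartheta_U$. Almost every environment qualifies.

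Lemma~\ref{lem:flat}, with $n=N$ and $m=K_N(h_N)$, gives
\[
\P_V(\text{some player of $G_{N^\gamma}$ wins})\le\frac{C_0N^\gamma}{K_N(h_N)}=N^{\gamma-\kappa+o(1)}.
\]
This proves the case $\gamma<\kappa$.

Let $\gamma>\kappa$. For large $N$, \eqref{eq:count} shows that $V_N\ge1-h_N$ and that $V_i<1-r_N$ for all $i\notin G_{N^\gamma}$. For these $i$, by \eqref{eq:mu},
\[
\E_V[S_N-S_i]\ge\frac{r_N-h_N}4\sum_{k=1}^NV_k\sim\frac{\E[U]}4\sqrt N\log N.
\]
This lower bound eventually exceeds $2/h_N=2\sqrt{N\log N}$. On the event $H$ of \eqref{eq:H}, every $i\notin G_{N^\gamma}$ then has $S_i<S_N$.\qed

\subsection{Conclusion of the proof of Theorem~\ref{thm:cutoff}}\label{sec:cutoff}

Write $\P_V^v$ for the quenched law when player $N+1$ has strength $v$. The score $S_{N+1}$ is stochastically increasing in $v$. It is independent of $Z_N$, whose law does not depend on $v$. It therefore suffices to treat $v=1+c\,\epsilon_N$, with a constant $c>1$ for the first statement and $0<c<1$ for the second.

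The density of $\P_V^v$ with respect to $\P_V^1$ is $L(S_{N+1})$, where $L$ is the increasing function
\[
L(s)=v^s\prod_{k=1}^N\frac{1+V_k}{v+V_k}.
\]
Let $\mu(x)=\sum_{k\le N}x/(x+V_k)$. Under $\P_V^v$, the mean of $\log L(S_{N+1})$ is
\[
\mu(v)\log v-\int_1^v\frac{\mu(x)}x\,dx=\int_1^v\mu'(x)\log x\,dx
\sim N\vartheta_U\frac{(v-1)^2}2=c^2\kappa\log N.
\]
Here we used $\mu'(1)/v^2\le\mu'(x)\le\mu'(1)$ on $[1,v]$, and $\mu'(1)\sim N\vartheta_U$. The variance is at most $N(\log v)^2=O(\log N)$. By Chebyshev's inequality,
\begin{equation}\label{eq:L}
\frac{\log L(S_{N+1})}{\log N}\to c^2\kappa\qquad\text{in $\P_V^v$-probability}.
\end{equation}

\emph{Case $c<1$.} Choose $\gamma$ with $c^2\kappa<\gamma<\kappa$. In the tournament of all $N+1$ players, the lead of the last one is exactly $S_{N+1}-Z_N$. Lemma~\ref{lem:flat}, with $n=N+1$ and $m=K_N(h_{N+1})$, gives $\P_V^1(S_{N+1}\ge Z_N)\le N^{-\kappa+o(1)}$. By \eqref{eq:L},
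\[
\P_V^v(S_{N+1}\ge Z_N)\le\P_V^v\big(L(S_{N+1})>N^\gamma\big)+N^\gamma\,\P_V^1(S_{N+1}\ge Z_N)\to0.
\]

\emph{Case $c>1$.} Choose $\gamma,\gamma'$ with $\kappa<\gamma<\gamma'<c^2\kappa$. For $i\le N$ we have $V_i\le1\le v$, so
\[
\E_V\big[v^{S_i}\big]=\prod_{k\le N,\,k\ne i}\Big(1+\frac{(v-1)V_i}{V_i+V_k}\Big)\le\prod_{k=1}^N\frac{v+V_k}{1+V_k}.
\]
In other words, $\E_V[L(1+S_i)]\le v$. By Theorem~\ref{thm:number}, the maximum $Z_N$ is attained in $G_{N^\gamma}$ with probability tending to $1$. Markov's inequality thus gives
\[
\P_V^v\big(L(1+Z_N)>N^{\gamma'}\big)\le o(1)+vN^{\gamma-\gamma'}\to0.
\]
Together with \eqref{eq:L}, this shows that $L(1+Z_N)\le N^{\gamma'}<L(S_{N+1})$, and hence $1+Z_N<S_{N+1}$, with probability tending to $1$.\qed

\appendix
\section*{\large Appendix}

These are the three standard facts used above.

\begin{itemize}
\item[(F1)] (Hoeffding \cite{Hoe}.) If $T$ is a sum of at most $n$ independent Bernoulli variables, then $\P(|T-\E[T]|\ge x)\le2e^{-2x^2/n}$ for all $x>0$.

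\item[(F2)] (Chernoff's bound, see \cite[Corollary~2.3]{JLR}.) If $K$ is binomial with mean $\lambda$, then $\P(|K-\lambda|\ge\lambda/2)\le2e^{-\lambda/12}$.

\item[(F3)] Let $W_1,W_2,\dots$ be i.i.d.\ and nonnegative, with $\P(W_1\le s)=s$ for all small $s>0$. Then the two smallest of $NW_1,\dots,NW_N$ converge jointly in law to the first two points $\Gamma_1<\Gamma_2$ of a Poisson process of rate $1$ on $(0,\infty)$. Indeed, for $0<s<t$, the numbers of these points in $[0,s]$ and in $(s,t]$ are multinomial counts, which converge to independent Poisson variables with means $s$ and $t-s$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BNH} E.~Ben-Naim and N.~W. Hengartner. Efficiency of competitions. \emph{Phys. Rev. E} 76 (2007), 026106.

\bibitem{BT} R.~A. Bradley and M.~E. Terry. Rank analysis of incomplete block designs. I. The method of paired comparisons. \emph{Biometrika} 39 (1952), 324--345.

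\bibitem{BH} H.~B\"uhlmann and P.~J. Huber. Pairwise comparison and ranking in tournaments. \emph{Ann. Math. Statist.} 34 (1963), 501--510.

\bibitem{Che} H.~Chernoff. A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations. \emph{Ann. Math. Statist.} 23 (1952), 493--507.

\bibitem{CDL} R.~Chetrite, R.~Diel and M.~Lerasle. The number of potential winners in Bradley--Terry model in random environment. \emph{Ann. Appl. Probab.} 27 (2017), 1372--1394. We refer to the version arXiv:1509.07265.

\bibitem{DZ} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}, 2nd edition. Springer, 1998.

\bibitem{Hoe} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{Hub} P.~J. Huber. A remark on a paper of Trawinski and David entitled ``Selection of the best treatment in a paired-comparison experiment''. \emph{Ann. Math. Statist.} 34 (1963), 92--94.

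\bibitem{Hub2} P.~J. Huber. Pairwise comparison and ranking: optimum properties of the row sum procedure. \emph{Ann. Math. Statist.} 34 (1963), 511--520.

\bibitem{JLR} S.~Janson, T.~{\L}uczak and A.~Ruci\'nski. \emph{Random Graphs}. Wiley, 2000.

\bibitem{Mal} Y.~Malinovsky. Extreme score distributions in countable-outcome round-robin tournaments of equally strong players. arXiv:2601.15950, 2026.

\bibitem{MM} Y.~Malinovsky and J.~W. Moon. On negative dependence inequalities and maximal scores in round-robin tournaments. arXiv:2104.01450, 2021.

\bibitem{MR} Y.~Malinovsky and Y.~Rinott. On tournaments and negative dependence. arXiv:2206.08461, 2022.

\bibitem{Zer} E.~Zermelo. Die Berechnung der Turnier-Ergebnisse als ein Maximumproblem der Wahrscheinlichkeitsrechnung. \emph{Math. Z.} 29 (1929), 436--460.

\end{thebibliography}

\end{document}
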